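# Giant persistent current of interacting electrons with a flat Fermi surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The persistent current (PC) of interacting electrons on a half-filled square lattice is calculated with a rigorous error bound. The sample is a torus of $sK\times qK$ sites threaded by two fluxes. For free electrons, Tsiper and Efros found a PC of London magnitude which is independent of $K$ and has fractional flux periods. We prove that their result remains asymptotically exact for Hubbard and other finite-range density interactions of either sign, up to a strength $|U|=c_0t/\ln^2K$, where $t$ is the hopping amplitude. Away from level crossings, the interaction changes the PC by a fraction $O(|U|\ln K/t)$ of its zero-temperature amplitude. This holds at every temperature, including $T=0$. The giant PC therefore survives in samples of linear size up to $\exp\sqrt{c_0t/|U|}$. Apart from the constant $c_0$, this is the size at which mean-field theory predicts a density wave.

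## I. Introduction

The persistent current (PC) measures the sensitivity of the energy to a twist of the boundary conditions [1,2]. In an ordinary two-dimensional metal, frequent level crossings keep it far below the London current [3]. Tsiper and Efros [4] found an exception, the half-filled square lattice, whose Fermi surface is flat.

Let the torus have sides $L_x=sK$ and $L_y=qK$, with $s,q$ coprime and $K$ even. Let $\phi_x,\phi_y$ be the two fluxes in units of the flux quantum $\phi_0$, and put $\phi_\pm=q\phi_x\pm s\phi_y$. For free fermions with $N_s$ spin components, at $T=0$ and $K\to\infty$, their result is

$$
\begin{aligned}
I_x&=-\frac{8N_s}{s}\frac{ct}{\phi_0}\Big[\big(\{\phi_+\}-\tfrac12\big)+\big(\{\phi_-\}-\tfrac12\big)\Big],\\
I_y&=-\frac{8N_s}{q}\frac{ct}{\phi_0}\Big[\big(\{\phi_+\}-\tfrac12\big)-\big(\{\phi_-\}-\tfrac12\big)\Big],
\end{aligned}\tag{1}
$$

where braces denote the fractional part. They also calculated the temperature dependence. Fractional periods of free electrons on twisted tori were studied later [5].

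Whether Eq. (1) survives the electron-electron interaction was left open in Ref. [4]. There is reason for doubt. The Fermi surface is perfectly nested and passes through the van Hove points, where the one-particle gap is only of order $t/K^2$. Stability theorems for gapped fermions [6] require a coupling that is small compared with this gap. Hartree-Fock calculations of PC exist for small disordered cylinders [7]. At strong Hubbard repulsion, Grover [8] has proved that the flux dependence of the energy is exponentially small.

The closest rigorous work is that of Rivasseau [9] and of Afchain, Magnen and Rivasseau [10]. They proved that the infinite half-filled Hubbard model is analytic in $U$ for $|U|\le{\rm const}\cdot t/\ln^2(t/T)$. This does not determine the PC, which comes from a finite-size term of relative order $K^{-2}$ in the free energy. Moreover, their domain shrinks to a point at $T=0$, and the flux breaks a symmetry used in their proof.

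We consider the Hamiltonian

$$
H=\sum_{k,\lambda}\epsilon(k)n_{k\lambda}+UV,\qquad
V=\frac12\sum_{x,y,\lambda,\lambda'}v_{\lambda\lambda'}(x-y)\big(n_{x\lambda}-\tfrac12\big)\big(n_{y\lambda'}-\tfrac12\big).\tag{2}
$$

Here $\epsilon=-2t(\cos k_x+\cos k_y)$, $k_{x,y}=2\pi(n_{x,y}-\phi_{x,y})/L_{x,y}$ with integer $n_{x,y}$, and $\lambda=1,\dots,N_s$. The potential $v$ is real, has finite range, obeys $v_{\lambda\lambda}(0)=0$, and is symmetric under reflection in both lattice diagonals. This includes the Hubbard model and spinless fermions with a nearest-neighbor interaction. We use the grand canonical ensemble at zero chemical potential, where the mean filling is $1/2$. The PC is $I_{x,y}=-(c/\phi_0)\,\partial F/\partial\phi_{x,y}$, where $F=-T\ln{\rm Tr}\,e^{-H/T}$. The case $T=0$ means the limit $T\to0$.

Our main result is the following. *Fix $s,q,N_s,v$ and $0<\delta\le1/2$. There are positive constants $c_0,C,K_0$ such that, for even $K\ge K_0$ and real $U$, the conditions*

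$$
|U|\le\frac{c_0t}{\ln^2K},\qquad {\rm dist}(\phi_\pm,\mathbb Z)\ge\delta\tag{3}
$$

*imply, for every $T\ge0$,*

$$
\big|I_{x,y}(U)-I_{x,y}(0)\big|\le C\,\frac{c}{\phi_0}\,|U|\ln K .\tag{4}
$$

Throughout the region (3), the right-hand side is $O(1/\ln K)$ in units of $ct/\phi_0$. Thus the amplitude, shape and fractional periods in Eq. (1) are asymptotically unchanged. The second condition in (3) excludes a neighborhood of the jumps of the sawtooth.

To prove Eq. (4) we iterate the Schwinger-Dyson equation up to an order of about $\log_2K$, and bound the exact remainder by operator norms. Convergence of the perturbation series is not assumed.

Several tools are borrowed. Sectors for the square Fermi surface, and the vanishing of the self-energy on it, come from Refs. [9,10]. Schwinger-Dyson equations were used for fermionic bounds in Ref. [11], and the trace Hölder inequality in Refs. [8,12]. Counting diagrams by clusters of scales goes back to Ref. [13]. The main new steps are the order in which the equation is iterated, the spanning-tree inequality (13), and the treatment of the flux in Sec. V.

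## II. PC of free electrons

We set $t$, the lattice constant and $c/\phi_0$ equal to one, and take $\beta=1/T$ finite. Constants denoted by $C$ depend only on $s,q,N_s,v,\delta$. Since they do not depend on $\beta$, the limit $T\to0$ can be taken at the end.

Introduce the variables $p=(p_+,p_-)$, each defined modulo $2\pi$, by

$$
k_x=p_++p_-+\pi,\qquad k_y=p_+-p_-,\qquad \epsilon=-4\sin p_+\sin p_- .\tag{5}
$$

They cover the Brillouin zone twice. The allowed values of $p$ form a coset $\mathcal P$ of a finite group. This set is invariant under a shift of either component by $h=2\pi/K$. It therefore consists of $2sq$ classes $(h\mathbb Z+h\theta_+)\times(h\mathbb Z+h\theta_-)$, with $0\le\theta_\pm<1$.

Put $R=sqK$ and $\rho(p_\pm)={\rm dist}(p_\pm,\pi\mathbb Z)$. The component $p_\pm$ runs uniformly over $(\pi/R)(\mathbb Z-\phi_\pm)$, so that $\rho(p_\pm)\ge\pi\delta/R$.

Denoting the average over $\mathcal P$ by square brackets, we have

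$$
\begin{gathered}
I_x=-4\pi L_y(Q_++Q_-),\qquad I_y=-4\pi L_x(Q_+-Q_-),\\
Q_\pm=\sum_\lambda\Big[\cos p_\pm\sin p_\mp\big(\langle n_{k\lambda}\rangle-\tfrac12\big)\Big].
\end{gathered}\tag{6}
$$

At $U=T=0$ the last factor is $\frac12{\rm sgn}(\sin p_+\sin p_-)$. The two trigonometric sums then give $Q_\pm=(2N_s/\pi R)(\{\phi_\pm\}-\frac12)+O(h^2)$, which reproduces Eq. (1).

Let $J=\lceil\log_2(R/\pi\delta)\rceil$, so that $2^{-J}$ is comparable to $h$. We shall prove

$$
|Q_+(U)-Q_+(0)|\le C|U|Jh .\tag{7}
$$

The proof for $Q_-$ is the same with the two directions exchanged. Equation (4) then follows from Eq. (6).

Choose smooth, even, $\pi$-periodic functions $\chi_0,\dots,\chi_J$ with values in $[0,1]$, whose sum equals one for $\rho\ge2^{-J}$. We take $\chi_a$ supported in $2^{-a-1}\le\rho\le2^{-a+1}$, with $r$-th derivative $O(2^{ra})$. A *sector* is a pair $\sigma=(a,b)$. Its *box* is the set where $\rho(p_+)$ and $\rho(p_-)$ lie in the corresponding intervals, and its *scale* is $j=a+b$. Put $\chi_\sigma=\chi_a(p_+)\chi_b(p_-)$. In the box, $|\epsilon|$ is comparable to $2^{-j}$, and the box contains a fraction at most $C2^{-j}$ of $\mathcal P$.

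The free propagator is antiperiodic in imaginary time, with

$$
g^0(\tau,\epsilon)=\frac{e^{-\tau\epsilon}}{1+e^{-\beta\epsilon}}\quad(0<\tau<\beta),\qquad g^0(-\tau,-\epsilon)=-g^0(\tau,\epsilon).\tag{8}
$$

At $\tau=0$ we take the mean of its two limits. Time integrals run over $[-\beta/2,\beta/2]$, and $|\tau|$ means the distance to $\beta\mathbb Z$.

A line of a diagram will carry $g=\chi_\sigma\chi_{\sigma'}g^0$. For $\alpha=(\alpha_+,\alpha_-)\in\{00,10,01,11\}$, write $\partial^\alpha=\partial_+^{\alpha_+}\partial_-^{\alpha_-}$ and $\alpha\cdot\sigma=\alpha_+a+\alpha_-b$. Differentiating Eq. (8) with respect to $p_\pm$ gives, for $\tau\ne0$,

$$
|\partial^\alpha g|+2^j|\partial_\tau\partial^\alpha g|\le C\,2^{\alpha\cdot\sigma}\exp(-2^{-j}|\tau|/C).\tag{9}
$$

The jump of $\partial^\alpha g$ at $\tau=0$ is at most $C2^{\alpha\cdot\sigma}$.

## III. Expansion of PC with an exact remainder

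Split each operator $c_{x\lambda}$ or $c^\dagger_{x\lambda}$ into sectors by multiplying its Fourier components by $\chi_\sigma$. A field $\psi$ of scale $j$ has operator norm $[\chi_\sigma^2]^{1/2}\le C2^{-j/2}$.

Let $\langle\psi_1\cdots\psi_l\rangle$ be the time-ordered thermal average with the full Hamiltonian. Fields at equal times are antisymmetrized. Hölder's inequality for traces gives, for any real $U$,

$$
|\langle\psi_1\cdots\psi_l\rangle|\le\prod_i C\,2^{-j_i/2}.\tag{10}
$$

The Schwinger-Dyson equation expresses this average as a sum of terms with the signs of Wick's theorem. In each term a chosen field is joined by a free propagator either to another field, or to one leg of a new vertex $-U\int V\,d\tau$. All remaining fields, which we call *open legs*, stay inside the exact average.

To derive it, apply $\partial_\tau+\epsilon(k)$ to the chosen field $c_k(\tau)$, use the equation of motion, and invert this operator with $g^0$. The case of $c_k^\dagger$ is analogous. At coinciding times one averages over all orders, which produces the convention adopted for $g^0(0)$. The commutator $[V,c_{x\lambda}]$ is already antisymmetrized, because $n-\frac12=\frac12[c^\dagger,c]$ and $v_{\lambda\lambda}(0)=0$.

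By translation invariance, $Q_+$ is the average of a nearest-neighbor bilinear operator $O$ at the origin. Starting from $O$, we apply the equation repeatedly. At each step we choose *an open leg with the smallest $j$*, breaking ties by a fixed rule, and we split the legs of each new vertex into sectors. We stop when no open leg is left, or as soon as the $J$-th interaction vertex is created.

This gives an exact finite sum of diagrams with numbered and labeled legs, in which no diagram occurs twice. Diagrams without open legs are called *complete*. Those with no interaction vertex add up to $Q_+(0)$. Diagrams with $J$ interaction vertices form the *remainder*, and in them we call the last vertex the *root*.

Assign to a line the smaller scale of its two legs. The chosen order of iteration gives the remainder the following property.

(∗) *For every $r$, each open leg with $j\le r$ is connected to the root by lines with $j\le r$.*

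Indeed, consider the last step at which the chosen leg had $j>r$. If there is no such step, the claim is trivial. Just before that step, no open leg had $j\le r$. The step must therefore have created a vertex, and all later open legs with $j\le r$ belong to this vertex or to later ones. Each later vertex is attached through such a leg. Hence all these vertices, including the root, are connected by lines with $j\le r$.

We also need the usual skeleton decomposition. An *insertion* is a connected set of interaction vertices with exactly two outer legs, where open legs count as outer. Two insertions that overlap or adjoin form an insertion, so the maximal ones are disjoint. A line together with its insertions is a *chain*,

$$
G=g_1*\Sigma_1*g_2*\cdots*\Sigma_r*g_{r+1},\qquad r\ge0 .\tag{11}
$$

Here the $\Sigma_i$ are one-particle irreducible, and the star denotes convolution in time. All factors have the same momentum. Unless $G$ vanishes, the sector labels of the lines $g_i$ thus differ by at most one in each index. We assign to the chain one of these labels with the smallest scale.

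Each $\Sigma_i$ is obtained in a unique way by putting chains on the lines of a *skeleton*, an irreducible insertion with no proper insertions. A skeleton with $n$ vertices has $2n-1$ lines. Each nonempty proper subset $Y$ of its vertices has at least four outer legs, which means that

$$
\#\{\text{lines inside }Y\}\le2|Y|-2 .\tag{12}
$$

From now on, all diagrams and chains have at most $J$ interaction vertices in total.

## IV. Counting of diagrams

For a function $w$ on the set $E$ of lines, let $w(E)$ be its sum. Let $m(w)$ be the minimum of its sum over a spanning tree.

### A. Spanning trees

Let the lines of a skeleton have sectors $(a(e),b(e))$. Put $j=a+b$, $A=\max a$ and $B=\max b$. We claim that

$$
\Phi\equiv j(E)-m(a)-m(b)-m(j)\ \ge\ \max\{A+B,\ \ j(E)-2m(j)\}.\tag{13}
$$

The second bound follows from $m(a)+m(b)\le m(j)$. The first is an equality for $n=1$.

For $n\ge2$ it is enough to prove the following. If any two distinct lines $e,f$ are removed, the rest can be split into a spanning tree $\mathcal T$ and a forest $\mathcal F$ such that both $\mathcal F+e$ and $\mathcal F+f$ are spanning trees. To deduce Eq. (13), take $a(e)=A$ and $b(f)=B$. Then bound $m(j)$, $m(a)$ and $m(b)$ using $\mathcal T$, $\mathcal F+f$ and $\mathcal F+e$, respectively. If one line $e$ attains both maxima, take any other $f$ and use $\mathcal F+f$ twice.

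The graph without $e$ and $f$ has $2n-3$ lines and two marked pairs of distinct vertices, the ends of $e$ and of $f$. Every nonempty vertex set $Y$ spans at most $2|Y|-2$ lines, and at most $2|Y|-3$ if it contains a marked pair. We show by induction that any such graph splits into a spanning tree and a two-component spanning forest that separates both pairs. For $n=2$ this is obvious.

Suppose first that some $Y$ with $|Y|\ge2$ spans $2|Y|-2$ lines. The theorem of Nash-Williams [14] states that a graph in which every nonempty set $Y'$ spans at most $2|Y'|-2$ lines is a union of two forests. So the lines in $Y$ form two spanning trees of $Y$. Contracting $Y$ preserves the hypotheses. Apply induction, and then add one of these trees to $\mathcal T$ and the other to $\mathcal F$.

Otherwise every $Y$ with $|Y|\ge2$ spans at most $2|Y|-3$ lines. Such a graph is called a Laman graph, and it satisfies the hypotheses for any marked pairs. It has no multiple lines, and for $n\ge3$ all degrees are at least two. There are three cases.

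1. A vertex $x$ of degree two lies in at most one marked pair. Choose a neighbor $y$ that is not its partner, and let $y'$ be the other neighbor. Delete $x$, transfer its mark (if any) to $y$, and apply induction. Add $xy$ to $\mathcal F$ and $xy'$ to $\mathcal T$.

2. A vertex $x$ of degree two lies in both pairs. Delete it and apply induction with its neighbors $y,y'$ as both marked pairs, obtaining $\mathcal T'$ and $\mathcal F'$. Take $\mathcal T=\mathcal F'+xy+xy'$. Take for $\mathcal F$ the tree $\mathcal T'$ together with the isolated vertex $x$.

3. No vertex has degree two. Since $\sum(4-\deg)=6$, at least six vertices have degree three, and one of them, $x$, is unmarked. Laman's reduction lemma [15] states that deleting a vertex of degree three and joining a suitable pair $y,y'$ of its neighbors gives a Laman graph. Apply induction. Then replace $yy'$ by the path $yxy'$ in the part containing it, and give the third line at $x$ to the other part.

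This proves Eq. (13).

### B. Sum over scales

Consider connected diagrams with $n\le S$ four-legged vertices, with numbered legs and one vertex chosen as the root. Give each line and each open leg an integer weight $0\le w\le2S$. Both legs of a line carry its weight.

An *$r$-cluster* is a connected component formed by the lines with $w\le r$. Its degree $d$ is the number of its legs with $w>r$. Call the diagram *admissible* if, for every $r$, each $r$-cluster without the root has $d\ge4$ and no open leg with $w\le r$. Then the sum over admissible diagrams with $n$ vertices and $\ell$ loops obeys

$$
\sum2^{-D/2}\le C^nS^\ell,\qquad D=2w(E)+w(\text{open legs})-4m(w).\tag{14}
$$

To prove this, note that $m(w)$ is the total number of clusters without the root, summed over $r=0,\dots,2S$. Put $\gamma=2^{-1/2}$. Then $2^{-D/2}$ is a product over $r$ of a factor $\gamma^d$ for the root cluster and a factor $\gamma^{d-4}$ for every other cluster. Introduce extra factors $z$ for each vertex other than the root, $\zeta=1/20$ for each open leg, and $\zeta^2/4S$ for each loop.

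Let $f_r(y)$ be the generating function of the possible $r$-clusters without the root. One of the $d$ legs is marked, each of the others carries $y$, and all factors from levels up to $r$ are included. Only the powers $y^3,y^5,\dots$ occur, and $f_{-1}=4zy^3$. Trees of such clusters are generated by the series $F_r(y)=f_r(y+F_r(y))$.

An $(r+1)$-cluster is obtained from such a tree by pairing $2l$ of its legs. For $l\ge1$ there are $(2l-1)!!\le(4S)^{l-1}$ pairings of given legs. Hence, coefficient by coefficient,

$$
f_{r+1}(y)\le\gamma^{-3}\Big(F_r(\gamma y)+\frac{F_r(\gamma y+\zeta)}{4S}\Big).
$$

Put $x_r=f_r(1)$, and let $\kappa_r$ be the coefficient of $y^3$, which is the same in $f_r$ and $F_r$. If $x_r\le\zeta$, iterating the equation for $F_r$ gives $F_r(0.95)\le x_r$. Since $\gamma^2/0.95^5<2/3$, we obtain

$$
\kappa_{r+1}\le\kappa_r+x_r/S,\qquad x_{r+1}\le\kappa_r+(2/3+1/S)\,x_r .
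$$

By induction, both $\kappa_r$ and $x_r/3$ are at most $4z(1+3/S)^{r+1}$. The choice $z=\zeta e^{-9}/12$ then ensures $x_r\le\zeta$ for all $r\le2S$.

Let $P_r(y)$ be the corresponding function for the root cluster, with no marked leg, so that $P_{-1}=y^4$. After trees are attached, each leg stays free, becomes an open leg of weight $r+1$, or enters a loop. With $y_0=\gamma+2\zeta$, this gives

$$
P_{r+1}(1)\le P_r\big(y_0+F_r(y_0)\big)\le P_r(1).
$$

Thus $P_{2S}(1)\le1$. Removing the extra factors gives Eq. (14).

### C. Sum over sectors

Fix a diagram with $n\ge1$ interaction vertices, in which momentum conservation leaves $\nu\ge n$ momenta free. For each line and open leg $e$, prescribe $W$ consecutive integers as the possible values of $a(e)$. Call an assignment *realizable* if there are conserved momenta with $2^{-a(e)-2}\le\rho(p_+(e))\le2^{-a(e)+2}$. Then

$$
\#\{\text{realizable assignments}\}\le(CW)^\nu .\tag{15}
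$$

The same bound holds for $b$.

Indeed, represent each $p_+(e)$ modulo $\pi$ by a number in $[-\pi/2,\pi/2]$. At a vertex, the signed sum of these numbers takes one of five values. The solutions thus lie in at most $5^n$ affine spaces of dimension $\nu$.

In each space, draw the hyperplanes on which one of these numbers equals $\pm2^{-i}$, with $i$ within distance two of its prescribed range. There are $N_h\le C\nu W$ of them. The position of a point relative to these hyperplanes fixes each $a(e)$ up to a bounded number of choices. The number of faces of all dimensions obeys $\mathcal N(N_h,\nu)\le\mathcal N(N_h-1,\nu)+2\mathcal N(N_h-1,\nu-1)$. It is therefore at most $\sum_{i\le\nu}2^i\binom{N_h}{i}\le(CW)^\nu$, which proves Eq. (15).

## V. Self-energy in the presence of flux

The flux destroys the symmetry of $\mathcal P$ under $p_\pm\to-p_\pm$. To recover it, introduce a parameter $u=(u_+,u_-)\in[-h,h]^2$. Let $[\,\cdot\,]_u$ be the average, with equal weights, over the shifted classes $(h\mathbb Z+u_+\theta_+)\times(h\mathbb Z+u_-\theta_-)$.

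We extend chains and insertions recursively to functions of $(\tau,p,u)$ that are smooth in $p$ and $u$. In a skeleton, fix a spanning tree and average the momentum of every other line with $[\,\cdot\,]_u$. Determine the tree momenta from the external momentum $p$ by conservation modulo $2\pi$. Chains are given by Eq. (11).

Two lines enter each vertex and two leave it. So for $u=(h,h)$ and $p\in\mathcal P$ all momenta lie in $\mathcal P$, and we recover the physical amplitudes.

Every chain and every insertion is odd under each of the two reflections

$$
(\tau,p_+,u_+)\to-(\tau,p_+,u_+),\qquad(\tau,p_-,u_-)\to-(\tau,p_-,u_-).\tag{16}
$$

For a bare line this is Eq. (8). Vertex factors are even, by the diagonal symmetry of $v$. The claim follows by induction, since a skeleton and a chain each contain an odd number of odd factors. In particular, $\bar\Sigma=\int\Sigma\,d\tau$ vanishes when $u_+=0$ and $p_+\in\pi\mathbb Z$, and also when $u_-=0$ and $p_-\in\pi\mathbb Z$.

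From now on, $\partial_\pm$ stands for a derivative with respect to either $p_\pm$ or $u_\pm$. Let $f_\alpha(\tau)$ be the supremum of $|\partial^\alpha f|$ over $p$, $u$ and these choices. For a chain of sector $\sigma$, define

$$
\|G\|=\max_\alpha\,2^{-\alpha\cdot\sigma}\max\Big\{\sup_\tau G_\alpha,\ \ 2^{-j}\!\int G_\alpha\,d\tau,\ \ 2^{-2j}\!\int|\tau|\,G_\alpha\,d\tau\Big\}.\tag{17}
$$

Here and below, integrals containing $|\tau|$ are considered only for $\alpha\ne11$. By Eq. (9), a bare line has $\|g\|\le C$.

### A. One insertion

Let $\Sigma$ be a skeleton with $n$ vertices and chains $G_e$, placed on a line of sector $\sigma=(a,b)$. We may assume that it is *compatible* with $\sigma$. This means that conserved momenta exist with $p$ and all $p(e)$ in their boxes. Otherwise it does not contribute.

For such momenta, the two outer vertices are joined by a path on which

$$
\rho(p_+(e))\ge\rho(p_+)/2n\ge2^{-a}/4n .\tag{18}
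$$

If there were no such path, the lines violating the first inequality would contain a cut between these vertices. That cut could not carry the momentum $p_+$. On this path $a(e)\le a+\log_28n$. There is a similar path for $b$.

Put

$$
X=(C|U|)^n\,2^{A+B-\Phi}\prod_e\|G_e\|,\qquad M=\min\{A+B,\ a+B,\ A+b\}.
$$

We claim that

$$
\int\Sigma_\alpha\,d\tau\le X\,2^{(\alpha_+-1)A+(\alpha_--1)B},\qquad
\int|\tau|\,\Sigma_\alpha\,d\tau\le X\,2^{(\alpha_+-1)A+(\alpha_--1)B+M}.\tag{19}
$$

For $n=1$, $\Sigma$ is proportional to $\delta(\tau)$ and the second integral vanishes.

To prove Eq. (19), fix the classes of the loop momenta. The components $p_+(e)$ then run over a coset of the group of conserved flows with values in $h\mathbb Z/2\pi\mathbb Z$. This group can be parametrized by the lines outside any spanning tree. The sector constraints thus leave a fraction at most $C^n2^{m(a)-a(E)}$ of the sum. The components $p_-(e)$ independently give $C^n2^{m(b)-b(E)}$.

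Next, integrate the times along a tree that minimizes $j$, and use the supremum on the other lines. This gives $2^{m(j)}\prod_e\|G_e\|$, so the powers of two combine to $2^{-\Phi}$.

Each $p_+(e)$ depends linearly on $p_+$ and $u_+$, with coefficients bounded by $n$. A derivative $\partial_+$ therefore costs at most $Cn^22^A$. Likewise, $\partial_-$ costs at most $Cn^22^B$.

Finally, bound $|\tau|$ by the sum of the time differences along the tree path between the outer vertices. In a minimal spanning tree, this path has the smallest maximal weight of all paths with the same ends. By Eq. (18), the cost is at most $8n^22^M$. Absorbing the powers of $n$ into $C^n$ gives Eq. (19).

Now put $Z=g*\Sigma$. We show that

$$
\int Z_\alpha\,d\tau\le CX\,2^{\alpha\cdot\sigma},\qquad\int|\tau|\,Z_\alpha\,d\tau\le CX\,2^{\alpha\cdot\sigma+j}.\tag{20}
$$

The derivative $\partial^\alpha Z$ is a sum of terms $g'*\Sigma'$, where $g'=\partial^{\alpha'}g$, $\Sigma'=\partial^{\alpha''}\Sigma$ and $\alpha'+\alpha''=\alpha$. For $\alpha''=11$, Eqs. (9) and (19) give $CX2^j$ directly. In the other cases write

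$$
(g'*\Sigma')(\tau)=g'(\tau)\,\partial^{\alpha''}\bar\Sigma+\int\big(g'(\tau-\tau')-g'(\tau)\big)\Sigma'(\tau')\,d\tau' .\tag{21}
$$

By Eq. (19), $|\partial_+\partial_-\bar\Sigma|\le X$ everywhere. The two zero sets of $\bar\Sigma$ lie within distances $C2^{-a}$ and $C2^{-b}$ of the box, because $h\le C2^{-J}$. Integrating from these sets gives $|\partial^{\alpha''}\bar\Sigma|\le CX2^{\alpha''\cdot\sigma-j}$. This bounds the first term of Eq. (21) as required.

For the second term, Eq. (19) gives $\int|\tau'|\,\Sigma_{\alpha''}d\tau'\le X2^{\alpha''\cdot\sigma}$. Also, for $l=0,1$,

$$
\int|\tau|^l\sup_p|g'(\tau-\tau')-g'(\tau)|\,d\tau\le C|\tau'|\,2^{\alpha'\cdot\sigma+lj}.
$$

For $|\tau'|\le2^j$ this follows from the bounds on $\partial_\tau g'$ and on its jump. For larger $|\tau'|$, estimate the two terms separately. This proves Eq. (20).

Applying Eq. (20) to the factors in Eq. (11), we find

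$$
\|G\|\le C\prod_{i=1}^r(CX_i).\tag{22}
$$

### B. Sum over insertions

Consider all labeled skeletons with $n\le J$ vertices that are compatible with $\sigma$ and have $B\le B_0$. We claim that

$$
\sum2^{A+B-\Phi}\le\big(CJ(B_0+1)\big)^n .\tag{23}
$$

Put $w(e)=\lfloor nj(e)/J\rfloor$. Regard the outer legs as open legs of weight $2n$, and take an outer vertex as the root. By Eq. (12), the diagram is admissible with $S=\ell=n$. Using both parts of Eq. (13) and $A+B\le2J$, we get

$$
\Phi-A-B\ \ge\ \frac nJ(\Phi-A-B)\ \ge\ w(E)-2m(w)-4n\ =\ \frac D2-6n .
$$

By Eq. (14), the sum over diagrams and over $w$ costs $(Cn)^n$.

It remains to count the sectors for given $w$. Round the external $p_+$, modulo $\pi$, to the nearest multiple of $2^{-a}/4n$, and route the difference along the path (18). This changes each $\rho(p_+(e))$ by at most a factor of two. Do the same for $p_-$. Each external component now takes only $Cn$ values, and for each value Eq. (15) applies with $\nu=n$.

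There are thus at most $(C(B_0+1))^n$ assignments of $b$. Given $b$ and $w$, each $a(e)$ lies in a range of at most $2J/n$ integers. This leaves $(CJ/n)^n$ assignments of $a$. Spin labels cost $C^n$. The product of these factors is Eq. (23).

For sufficiently small $|U|J^2$, it follows that

$$
\sum_{\text{chains of sector }\sigma}\|G\|\le C .\tag{24}
$$

We use induction on the total number of vertices. If the sums for the inner chains are at most $\Xi\ge1$, Eq. (23) gives $\sum X\le\eta\equiv\sum_{n\ge1}(C|U|J^2\Xi^2)^n$. By Eq. (22), the sum for the outer chain is at most $C_1\sum_r(C_1\eta)^r$, with a constant $C_1\ge1$ independent of $\Xi$. Take $\Xi=2C_1$, and then take $|U|J^2$ so small that $C_1\eta\le1/2$. This closes the induction.

## VI. Calculation of PC at arbitrary temperature

### A. Complete diagrams

A complete diagram consists of $O$ and one chain. Its contribution to $Q_+$ is, up to a sign,

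$$
\big[\cos p_+\sin p_-\,G(0,p,u)\big]_u\quad\text{at }u=(h,h).\tag{25}
$$

We need the sum over *dressed* chains, those with $r\ge1$. The factor $\sin p_-$ suppresses large $b$. We can therefore give up powers of $2^b$ in order to gain powers of $J$.

Let $\alpha=00$ or $10$. Equation (19) implies

$$
\int\Sigma_{10}\,d\tau\le X2^{-B},\qquad\int|\tau|\,\Sigma_{00}\,d\tau\le X2^{b-B}.
$$

The first bound and Eq. (16) give $|\bar\Sigma|\le CX2^{-a-B}$ in the box. Estimate $g*\partial_+\Sigma$ directly, and the other terms by Eq. (21). Combining the result with Eq. (20), we obtain

$$
\int Z_\alpha\,d\tau\le CX\min\{1,2^{b-B}\}\,2^{\alpha\cdot\sigma}\le CX\,2^{(b-B)/2}\,2^{\alpha\cdot\sigma}.\tag{26}
$$

Since $\sum_B2^{-B/2}(B+1)^n\le(Cn)^n$, Eqs. (23) and (24) show that skeletons with $n$ vertices give

$$
\sum X2^{-B/2}\le(C|U|Jn)^n .
$$

The sum over $1\le n\le J$ is at most $C|U|J$. The sum over $2\le n\le J$ is at most $CU^2J^2\le C|U|$. Using Eq. (26) for the first insertion of a chain and Eq. (20) for the others, we find

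$$
\sum_{\rm dressed}\sup_\tau G_\alpha\le C|U|J\,2^{b/2+\alpha\cdot\sigma}.\tag{27}
$$

The factor $J$ comes only from skeletons with $n=1$, and we now remove it. For these skeletons $\bar\Sigma=\pm U[\hat v\,G'(0,p',u)]_u$. Here $\hat v$ is a smooth vertex factor and $G'$ is a chain of sector $(A,B)$.

If $G'$ is dressed, Eq. (27) bounds the sum of $\sup|\partial_+\bar\Sigma|$ by

$$
C|U|\sum_{A,B}2^{-A-B}\,|U|J\,2^{A+B/2}\le CU^2J^2\le C|U| .
$$

If $G'$ is a bare line, $\partial/\partial p_+$ acts only on $\hat v$ and gives $C|U|2^{-A-B}$. In each class, $\partial/\partial u_+$ gives $\theta_+$ times a Riemann sum of a total derivative in $p'_+$. The integral of that derivative is zero, and its total variation is at most $C2^A$. The result is therefore at most $C|U|h2^{A-B}$. Both bounds sum over $A,B\le J$ to $C|U|$.

Thus the sum of $\sup|\partial_+\bar\Sigma|$ over all insertions with $n=1$ is at most $C|U|$. For them $Z=g\bar\Sigma$, and Eq. (16) gives $\int Z_\alpha\,d\tau\le C2^{b+\alpha\cdot\sigma}\sup|\partial_+\bar\Sigma|$. We may therefore replace Eq. (27) by

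$$
\sum_{\rm dressed}\sup_\tau G_\alpha\le C|U|\,2^{b+\alpha\cdot\sigma},\qquad\alpha=00,\ 10 .\tag{28}
$$

By Eq. (16), the expression (25) vanishes at $u_+=0$. Its derivative with respect to $u_+$ is at most $C2^{-a-2b}\sup_\tau(G_{00}+G_{10})$. Integrating from $u_+=0$ to $h$, we find that all dressed complete diagrams contribute at most

$$
Ch\sum_{a,b=0}^J2^{-a-2b}\,|U|\,2^{a+b}\le C|U|Jh .\tag{29}
$$

### B. The remainder

Here we need bounds in coordinate space. Let $f(p)$ be smooth and supported in the box $\sigma$. Then

$$
\sum_x\big|[e^{ik\cdot x}f]\big|\le C\max_\alpha2^{-\alpha\cdot\sigma}\sup|\partial^\alpha f| .\tag{30}
$$

Indeed, each Fourier mode $e^{il\cdot p}$ of $f$ contributes to at most one site of the torus. So the left side is at most $\sum_l|\hat f(l)|$. The Cauchy-Schwarz inequality with the weight $(1+2^{-a}|l_+|)(1+2^{-b}|l_-|)$ and Parseval's identity give Eq. (30).

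The kernel of a chain thus has space-time $L^1$ norm at most $C2^j\|G\|$, and its supremum is at most $C2^{-j}\|G\|$. The kernel of $Z$ has $L^1$ norm at most $CX$.

In a remainder diagram, replace every maximal chain by a single line. An insertion may also end in an open leg $\psi$. In that case regard $Z_1*\cdots*Z_r*\psi$ as one open leg with the sector of $\psi$. In Eq. (10) this leg contributes $C2^{-j/2}\prod_i(CX_i)$. By Sec. V B, the sum over all removed insertions costs a constant for each line and each open leg.

The reduced diagram consists of $O$ and $n\le J$ interaction vertices. It still contains the root, since a vertex with three open legs lies in no insertion. It also retains property (∗).

Give $O$ two fictitious open legs of weight $2J$, and put $w=j$ elsewhere. The diagram is then admissible with $S=J+1$. Indeed, by (∗), an $r$-cluster without the root has no open leg of weight at most $r$. Its degree is therefore even, and it is positive because the diagram is connected. If the cluster contains $O$, its degree exceeds two. If it does not, degree two would make it an insertion, and none is left.

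Now use Eq. (10) for the open legs. Sum over positions and times along a tree that minimizes $j$, and take the supremum on the other lines. The reduced diagram is bounded by

$$
(C|U|)^n\,2^{\,2m(j)-j(E)-j(\text{true open legs})/2}=(C|U|)^n\,4^J\,2^{-D/2}.
$$

If it has $\ell$ loops and $o$ true open legs, then $2\ell+o=2n+2$. By Eq. (14), the sum over diagrams and scales gives $C^nJ^\ell$. Conservation at the interaction vertices leaves $\ell+o\ge n$ momenta free. By Eq. (15) there are at most $(CJ)^{\ell+o}$ assignments of $a$, and these determine $b=j-a$.

The sum of the bounds is therefore at most

$$
4^JJ^2\sum_{n\ge1}(C|U|J^2)^n\le4^JJ^2
$$

at $|U|=U_1\equiv c_1/J^2$, where $c_1$ is a sufficiently small constant.

Every remainder diagram has exactly $J$ interaction vertices, counting those in insertions. Its bound is thus proportional to $|U|^J$. For $|U|\le U_1/16$, the whole remainder is at most

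$$
4^JJ^2\,(|U|/U_1)^J\le C|U|J^44^{-J}\le C|U|h .\tag{31}
$$

Equations (29) and (31) give Eq. (7). Since $J$ is comparable to $\ln K$, the main result (4) is proved.

## VII. Magnetic properties at low temperature

At $T=0$, Eq. (4) shows that the interacting PC is given by Eq. (1) with an error $O(|U|\ln K/t+1/K)$, in units of $ct/\phi_0$. Put $\phi_y=0$ and restore the units, with $a_0$ the lattice constant. In terms of the vector potential $A_x=\phi_0\phi_x/a_0L_x$, each tooth of the sawtooth is the London relation

$$
\frac{I_x}{a_0L_y}=-\frac{16N_s\,ct}{\phi_0^2}\,(A_x-A_0),\tag{32}
$$

where $A_0$ corresponds to the center of the tooth. In the region (3), this holds up to a fraction $O(1/\ln K)$ of the maximal current. At $T>0$, the free-electron current of Ref. [4] carries over with the same additive error.

The restriction on the flux can be removed for the free energy. Suppose that $U\ln^2K\to0$ as $K\to\infty$. Then the difference between $F(\phi)-F(0)$ and its free-electron value tends to zero, uniformly in both fluxes and in $T$.

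To see this, note that $V$ does not depend on the flux when the modes are labeled by $n_x,n_y$. Hence $\partial^2F/\partial\phi_x^2\le\|\partial^2H/\partial\phi_x^2\|\le C't$, with $C'$ independent of $U$, $K$ and $\delta$. Since $F$ has period one, $|\partial F/\partial\phi_x|\le C't$ at every flux. The same holds for $\phi_y$.

Now integrate the currents along two segments parallel to the axes. The part of the path that violates the second condition in (3) has length $O(\delta)$ and contributes $O(\delta t)$. On the rest, Eq. (4) applies. Let $K\to\infty$ first and then $\delta\to0$. In particular, the ground-state energy obeys

$$
E_0(\phi)-E_0(0)\ \to\ \frac{4N_st}{sq}\Big[\big(\{\phi_+\}-\tfrac12\big)^2+\big(\{\phi_-\}-\tfrac12\big)^2-\tfrac12\Big].\tag{33}
$$

At $\phi_y=0$ this limit has $q$ minima per flux quantum, separated by barriers of height $2N_st/sq$. Equations (32) and (33) are the properties of a single layer from which Ref. [4] derived flux trapping and the mesoscopic Meissner effect.

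## VIII. Conclusions

We have proved that the giant PC of a flat Fermi surface, including its fractional periods, is stable against finite-range interactions of either sign at all temperatures. At a given weak coupling, the result covers samples of size up to $K=\exp\sqrt{c_0t/|U|}$. In such samples the interaction can exceed the one-particle gap by a factor of order $K^2/\ln^2K$.

We expect the power of the logarithm in Eq. (3) to be optimal. At $T=0$ the staggered susceptibility of the free gas is proportional to $[1/|\epsilon|]$, which is of order $\ln^2K/t$. The mean-field criterion for a density wave is therefore met at $|U|$ of order $t/\ln^2K$. We have not proved that the giant PC disappears beyond this point, although it does so at strong Hubbard repulsion [8]. We have also not evaluated $c_0$ or included disorder.

## References

1. W. Kohn, Phys. Rev. **133**, A171 (1964).
2. M. Büttiker, Y. Imry, and R. Landauer, Phys. Lett. A **96**, 365 (1983).
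3. D. J. Scalapino, S. R. White, and S. C. Zhang, Phys. Rev. B **47**, 7995 (1993).
4. E. V. Tsiper and A. L. Efros, arXiv:cond-mat/9612253.
5. K. Sasaki *et al.*, arXiv:cond-mat/0401597 and arXiv:cond-mat/0403096.
6. W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019); M. B. Hastings, J. Math. Phys. **60**, 042201 (2019).
7. G. Bouzerar and D. Poilblanc, J. Phys. I France **7**, 877 (1997).
8. T. Grover, arXiv:2612.19847.
9. V. Rivasseau, arXiv:cond-mat/0107118.
10. S. Afchain, J. Magnen, and V. Rivasseau, arXiv:cond-mat/0409231.
11. J. Feldman, H. Knörrer, and E. Trubowitz, Commun. Math. Phys. **195**, 465 (1998).
12. J.-B. Bru and W. de Siqueira Pedra, arXiv:1705.11149.
13. C. de Calan and V. Rivasseau, Commun. Math. Phys. **82**, 69 (1981); G. Gallavotti and F. Nicolò, Commun. Math. Phys. **100**, 545 (1985).
14. C. St. J. A. Nash-Williams, J. London Math. Soc. **39**, 12 (1964).
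15. G. Laman, J. Eng. Math. **4**, 331 (1970).
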